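\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd,enumitem}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=24pt,itemsep=0pt,topsep=1ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{num}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}{\thmnumber{#2}\thmnote{\normalfont\ \ (#3).}}
\theoremstyle{num}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\newtheorem*{exm}{Example}

\newcommand\eqdef{\coloneqq}
\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\mathbin{\#_{#1}}}
\newcommand\fto{\rightsquigarrow}
\newcommand\incl{\hookrightarrow}
\newcommand\celto{\Rightarrow}
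\newcommand\Mol[1]{\mathit{Mol}/#1}
\renewcommand\a{\alpha}
\newcommand\pt{\mathbf{1}}
\newcommand\K{\mathcal{K}}
\newcommand\Ac{\mathcal{A}}
\newcommand\Reg{\mathcal{R}}
\newcommand\M{\mathcal{M}}
\newcommand\EE{\mathbb{E}}
\newcommand\dSet[1]{{\odot}_{#1}\mathbf{Set}}
\newcommand\Flag{\mathbf{Flag}}
\newcommand\Seg{\mathbf{Seg}}
\newcommand\Cat{\mathbf{Cat}}
\newcommand\F{\mathsf{F}}
\newcommand\G{\mathsf{G}}
\newcommand\N{\mathsf{N}}
\newcommand\B{\mathsf{B}}
\newcommand\Lo{\mathsf{L}}
\newcommand\Su{\mathsf{S}}
\newcommand\y{\mathsf{y}}
\newcommand\m{\mathsf{m}}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\id{id}
\DeclareMathOperator*\colim{colim}

\title{Diagrammatic sets as Segal presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the homotopy theory presented by diagrammatic sets.
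For every $n \le \infty$, the diagrammatic $(\infty,n)$-categories of Chanavat and Hadzihasanovic are equivalent to complete Segal presheaves of spaces on the category of finite regular directed complexes and strict functors.
The comparison holds for any class of shapes with a few closure properties; for acyclic shapes, it gives a model of the standard $(\infty,n)$-categories.
We also prove Chanavat's conjecture that the diagrammatic $(\infty,\infty)$-category generated by a regular directed complex is strict, and show that, for finite $n$, the diagrammatic model is equivalent to the semi-strict model.
Our main tool is a mapping cylinder for strict functors of molecules, which is regular however singular the functor may be.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Sooner or later, a combinatorial model of higher categories has to answer a question:
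\begin{center}
\emph{what is it a model of?}
\end{center}
How hard this is depends on where the model keeps its composition operations.
\begin{itemize}
\item \emph{Composition as structure.}
In a Segal-type model, such as Rezk's $\Theta_n$-spaces \cite{Rez10}, each way of composing a diagram is a morphism in the category of shapes.
The algebraic theory is in plain view.
\item \emph{Composition as property.}
In a cellular model, the morphisms of shapes are only faces and degeneracies, and composites are merely required to exist.
Presentations are easy to write down, but the theory is hidden.
For complicial sets, its identification is a theorem of Loubaton \cite{Lou24}.
\end{itemize}
Diagrammatic sets take the second approach to its limit, since they do not even mark the cells that witness composition.
Chanavat and Hadzihasanovic showed in \cite{CH24b} that these cells can be recognised by coinductive weak invertibility.
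On this basis, they defined a \emph{diagrammatic $(\infty,n)$-category} to be a diagrammatic set in which each round diagram is equivalent to a single cell and all cells above dimension $n$ are equivalences.
They constructed a model structure with these fibrant objects, and identified it with classical homotopy theory when $n=0$ \cite{CH24c}.
They later proved a semi-strictification theorem \cite{CH25}, although for a variant of the model which has markings and no degeneracies.
The purpose of their programme is to link algebraic and non-algebraic models, and for this one has to know which homotopy theory is being presented.

The answer cannot be taken for granted.
From dimension 4, pasting of molecules satisfies equations that do not follow from the axioms of strict $\omega$-categories \cite[Example 8.2.20]{Had24}.
Chanavat \cite{Cha25} studied the \emph{stricter} $\omega$-categories that satisfy these equations.
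She conjectured that each regular directed complex $P$ is weakly equivalent to the diagrammatic nerve $\N P$ of its $\omega$-category of molecules.
She also proposed that the whole model should have a presentation by presheaves on regular directed complexes and strict functors, in the manner of $\Theta_n$-spaces.

In this article, we prove both statements and relate the model to the standard and the semi-strict ones.
Call a presheaf of spaces on finite regular directed complexes and strict functors \emph{Segal} if extending a diagram over a maximal cell is the same as choosing a globular cell with the appropriate boundary.
Call it \emph{$n$-complete} if its restriction to $\Theta$ is an $(\infty,n)$-category in the standard sense.
For $n=\infty$, ``standard'' will mean coinductively complete.

\begin{thm*}
Let $n \in \mathbb{N}\cup\{\infty\}$.
\begin{enumerate}
\item The $\infty$-category of diagrammatic $(\infty,n)$-categories is equivalent to that of $n$-complete Segal presheaves.
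\item For each regular directed complex $P$, the unit $P \to \N P$ is an acyclic cofibration.
\item Unmarked presheaves on acyclic atoms carry an explicit model structure that presents the standard $(\infty,n)$-categories.
Restriction from all atoms to acyclic atoms is right Quillen, and detects equivalences of diagrammatic $(\infty,n)$-categories.
\item If $n$ is finite, the diagrammatic model is equivalent to the weak and the semi-strict models of \cite{CH25}.
\end{enumerate}
\end{thm*}

The obstacle to all of this is that a strict functor need not send a cell to a cell, or even to a round diagram.
One may restore roundness by padding with units, as in \cite{CH24b}, but the paddings would have to be chosen coherently for all functors at once.
Our observation is that a mapping cylinder needs no padding.
For any strict functor from an atom onto a molecule, the mapping cylinder is again an atom: its sides make up for the defects of its base.
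The construction is functorial, so it can be applied to all the cells of $\N P$ together.
The result has $\N P$ as a retract, and collapses onto $P$ one cylinder at a time.
This is the reason for the second statement, from which much of the rest follows formally.

The second statement is an analogue of Maehara's theorem on orientals \cite{Mae23}.
Conditions like our Segal condition were used by Gepner and Heine \cite{GH26} to describe standard higher categories as presheaves on oriented polytopes and all functors between them.
The third statement relies on the pasting theorem of Campion \cite{Cam23}, in the form given by Chanavat \cite{Cha26}.
Its fibrant objects are defined by filling open boxes, because acyclic molecules are not closed under the constructions that define weak composites.
We make no claim on whether the resulting functor from diagrammatic to standard $(\infty,n)$-categories is fully faithful, which is the subject of a conjecture in \cite{Cha26}.

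\subsection*{Background on diagrammatic sets and flagged categories}

We use the terminology of \cite{CH24b}, and say \emph{complex} for ``finite regular directed complex''.
We write $\cl x$ for the lower set of an element, $\bd{m}{\a}x$ for $\bd{m}{\a}\cl x$, and $\partial x$ for $\cl x\setminus\{x\}$.
Boundaries of negative index are empty.
The greatest element of an atom is $\top$, the $k$-globe is $O^k$, and the arrow $O^1$ is also written $I=\{0<e>1\}$.
The following facts are from \cite{Had24}.
\begin{itemize}
\item Molecules have no non-trivial automorphisms.
Their boundaries are molecules, with $\bd{k}{\a}V\subseteq\bd{l}{\beta}V$ for $k<l$.
A molecule is an atom or a pasting of two smaller molecules.
Atoms are round, and all maximal elements of a round molecule have the same dimension.
\item A \emph{local embedding} is a map that is an inclusion on each $\cl x$.
Local embeddings of molecules into $P$, up to isomorphism, are the cells of a strict $\omega$-category $\Mol{P}$.
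It is generated under composition by the atoms $\cl x$ (Chapter 5).
\item The Gray product $P\otimes Q$ is the product poset, oriented by
$\Delta^\a(a,x)=\Delta^\a a\times\{x\}\cup\{a\}\times\Delta^{(-)^{\dim a}\a}x$.
It preserves complexes, maps, and molecules, and for molecules (Section 7.2)
\begin{equation}\label{eq:gray}
\bd{m}{\a}(V\otimes V')=\bigcup_{k=0}^m \bd{k}{\a}V\times\bd{m-k}{(-)^k\a}V'.
\end{equation}
\item The suspension $\Su P$ preserves complexes, maps, and molecules, and shifts boundaries and pastings by one dimension (Section 7.3).
Thus $\Mol{\Su P}$ is the suspension of $\Mol{P}$.
\item A complex is \emph{acyclic} if the graph with an edge $x\to x'$ whenever $x\in\Delta^-x'$ or $x'\in\Delta^+x$ has no directed cycle.
Pastings of globes are acyclic, and their $\omega$-categories are the objects of Joyal's category $\Theta$ (Sections 8.3 and 9.1).
\end{itemize}
A map $p$ is \emph{cartesian} if, for $z\le p(x)$, the set $\{x'\le x\mid p(x')\le z\}$ has a greatest element, and this is sent to $z$.
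Diagrammatic sets are presheaves on the category $\odot$ of atoms and cartesian maps.
By \cite{CH24a}, this is an Eilenberg--Zilber category, and complexes with their cartesian maps form a full subcategory of diagrammatic sets.
The subobjects of a complex are its closed subsets.
Each monomorphism is a transfinite composite of pushouts of inclusions $\partial U\incl U$, one for each new non-degenerate cell.

Let $\Flag$ be the $\infty$-category of \emph{flagged} $(\infty,\infty)$-categories \cite{AF18}, that is, presheaves of spaces on $\Theta$ which send globular sums to limits.
A strict $\omega$-category has a nerve in $\Flag$, and we write $\nu P$ for the nerve of $\Mol{P}$, omitting $\nu$ for globes and their boundaries.
The suspension $\Sigma\colon\Flag\to\Flag_{\partial O^1/}$ is left adjoint to the hom-object functor, and agrees with the strict suspension on nerves.

A cell is \emph{invertible} if it has left and right inverses up to homotopy; the space of such data is then contractible.
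A flagged category is \emph{complete} if, for each $k$, the identity map from $k$-cells to invertible $(k+1)$-cells is an equivalence of spaces.
Its \emph{coinductive equivalences} form the largest class of cells such that each member $a\colon u\to v$ admits cells $a^L,a^R\colon v\to u$ and members $a\cp{}a^L\to\id_u$ and $\id_v\to a^R\cp{}a$.
We let $\Cat_\infty\subseteq\Flag$ consist of the complete objects whose coinductive equivalences are invertible; see \cite{ORW26}.
For finite $n$, we let $\Cat_n$ consist of the complete objects whose cells above dimension $n$ are invertible.
These are the standard $(\infty,n)$-categories \cite{Rez10,BSP21}, and $\Cat_n\subseteq\Cat_\infty$ by downward induction on cells.

Finally, we write $\gamma$ for the functor from a model category to its $\infty$-category.
When all objects are cofibrant, $\gamma$ preserves coproducts, pushouts along cofibrations, and transfinite composites of cofibrations, and all coproducts and pushouts arise in this way \cite[Chapter 7]{Cis19}.

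\subsection*{Structure of the article}

Section \ref{sec:functors} describes strict functors between complexes in combinatorial terms.
In Section \ref{sec:cylinders}, we construct mapping cylinders and prove that they are regular (Proposition \ref{prop:mixed}).
Section \ref{sec:segal} introduces Segal presheaves, and builds a walking equivalence out of acyclic shapes.
In Section \ref{sec:comparison}, we prove the comparison for any admissible class of shapes (Theorem \ref{thm:comparison}) and specialise it to acyclic shapes (Corollary \ref{cor:acyclic}).
In Section \ref{sec:models}, we show that the class of all shapes gives exactly the model structure of \cite{CH24c} (Theorem \ref{thm:diagrammatic}), deduce Chanavat's conjecture (Corollary \ref{cor:unit}), and treat the semi-strict model (Theorem \ref{thm:semistrict}).

\section{Functors of complexes}\label{sec:functors}

\subsection{Labellings}

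\begin{dfn}[Functor of complexes]
A \emph{functor} $f\colon P\fto R$ of complexes is a strict functor $\Mol{P}\to\Mol{R}$.
It is determined by the cells $f(\cl x)$.
\end{dfn}

\noindent The freeness and factorisation properties below are due to Chanavat \cite{Cha25,Cha26}.
We prove them because we need the explicit description of functors that comes with the proof.

\begin{dfn}[Labelling]
A \emph{labelling} of $P$ in $R$ is a diagram $(W_x)_{x\in P}$ of molecules and inclusions, with a cone of local embeddings $W_x\to R$, such that for all $x$, $m$, $\a$, the morphism
\[
\colim_{x'\in\bd{m}{\a}x}W_{x'}\longrightarrow W_x
\]
is an isomorphism onto $\bd{m}{\a}W_x$.
Colimits are taken in diagrammatic sets.
For a local embedding $g\colon V\to P$, we put $W_V\eqdef\colim_{v\in V}W_{g(v)}$.
\end{dfn}

\begin{lem}\label{lem:labelling}
Given a labelling of $P$ in $R$ and a molecule $V$ over $P$, the colimit $W_V$ is a molecule over $R$, and $W_{\bd{m}{\a}V}\to W_V$ is an isomorphism onto $\bd{m}{\a}W_V$.
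The assignment $V\mapsto W_V$ is a functor $P\fto R$.
\end{lem}
\begin{proof}
We use induction on the size of $V$.
For an atom, this is the definition.
Suppose $V=V_1\cp{k}V_2$.
Then $W_V$ is the pushout of $W_{V_1}$ and $W_{V_2}$ along $W_{V_1\cap V_2}$.
By induction, the latter is both $\bd{k}{+}W_{V_1}$ and $\bd{k}{-}W_{V_2}$, so $W_V=W_{V_1}\cp{k}W_{V_2}$.
For $m\le k$, the boundary $\bd{m}{\a}V$ is the same boundary of one of the factors, and for $m>k$ it is $\bd{m}{\a}V_1\cp{k}\bd{m}{\a}V_2$.
The same formulas hold for $W_V$, which completes the induction.
We have also shown that pastings are preserved.
\end{proof}

\begin{lem}\label{lem:free}
Let $P$, $R$ be complexes.
\begin{enumerate}
\item Each functor $P\fto R$ comes from a labelling, unique up to unique isomorphism.
\item Let $x\in P$ be maximal, of dimension $k$.
The extensions to $P$ of a functor $g\colon P\setminus\{x\}\fto R$ correspond bijectively to the cells $W$ of $\Mol{R}$ of dimension $\le k$ such that, if $k>0$, $\bd{k-1}{\a}W=g(\bd{k-1}{\a}x)$ for both $\a$.
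\end{enumerate}
\end{lem}
\begin{proof}
We prove both by induction on the size of $P$, so assume that $g$ has a unique labelling.
Given $W$, the unique isomorphisms $W_{\bd{k-1}{\a}x}\cong\bd{k-1}{\a}W$ provide inclusions $W_{x'}\incl W$ for $x'\in\bd{k-1}{\a}x$.
By roundness, an element of both boundaries lies in some $\bd{k-2}{\beta}x$.
Both isomorphisms restrict to the unique isomorphism $W_{\bd{k-2}{\beta}x}\cong\bd{k-2}{\beta}W$, so the two inclusions agree.
By Lemma \ref{lem:labelling}, setting $W_x\eqdef W$ gives a labelling of $P$, and the inclusions were forced.
Since a functor is determined by its values on atoms, both claims follow.
\end{proof}

\begin{dfn}[Embedded and active functors]
A functor $f\colon P\fto R$ is \emph{embedded} if each cell $f(\cl x)$ is an inclusion into $R$.
We then write $f(x)$ for its image, and $f(S)\eqdef\bigcup_{x\in S}f(x)$.
An embedded functor from an atom is \emph{active} if $f(\top)=R$.
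\end{dfn}

\begin{lem}\label{lem:embedded}
Let $x\mapsto f(x)$ be an order-preserving family, indexed by $P$, of closed subsets of $R$ that are molecules.
It defines an embedded functor if and only if, for all $x$, $m$, $\a$,
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=34pt]
\item $f(\bd{m}{\a}x)=\bd{m}{\a}f(x)$, and
\item for all $z\in R$, the poset $\{x'\in\bd{m}{\a}x\mid z\in f(x')\}$ is empty or connected.
\end{enumerate}
\end{lem}
\begin{proof}
The fibre of $\colim_{x'\in S}f(x')\to R$ over a cell with image $\cl z$ is the set of connected components of $\{x'\in S\mid z\in f(x')\}$.
So the two conditions say that the family is a labelling.
\end{proof}

\begin{rmk}
The maps of regular directed complexes are thus the embedded functors for which each $f(x)$ has a greatest element: (E2) is their finality condition.
\end{rmk}

\begin{lem}\label{lem:factor}
Each functor $f\colon U\fto P$ from an atom factors, uniquely up to unique isomorphism, as an active functor $f^\circ\colon U\fto W_f$ followed by a local embedding.
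For a cartesian map of atoms $q\colon U'\to U$, the functor $(fq)^\circ$ is the corestriction of $f^\circ q$ to $f^\circ(q(\top))\subseteq W_f$.
\end{lem}
\begin{proof}
The labelling of $f$ is also a labelling in $W_f\eqdef W_\top$, which gives the factorisation.
Any factorisation induces the labelling of $f$, so it is isomorphic to this one.
The last claim follows from uniqueness.
\end{proof}

\subsection{Cellular squares}

\begin{dfn}[Cellular square]
Let $g\colon Q\fto Q'$ be a functor which restricts to $S\fto S'$, for closed subsets $S\subseteq Q$ and $S'\subseteq Q'$.
The resulting square is \emph{cellular} if there is a dimension-preserving bijection $x\mapsto x'$ from $Q\setminus S$ to $Q'\setminus S'$ with $g(\cl x)=\cl x'$.

If $x\in P$ is maximal of dimension $k$, the cell $\cl x$ is classified by an embedded functor $s_x\colon O^k\fto P$.
The \emph{attaching square} of $x$ is the cellular square
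\[\begin{tikzcd}
\partial O^k \arrow[r] \arrow[d,hook] & P\setminus\{x\} \arrow[d,hook]\\
O^k \arrow[r,"s_x"] & P.
\end{tikzcd}\]
We write $s$ for $s_\top$ when $P$ is an atom.
\end{dfn}

\begin{lem}\label{lem:cellular}
A presheaf on complexes and functors which sends attaching squares to pullbacks sends all cellular squares to pullbacks.
In particular, cellular squares are pushouts in the category of complexes and functors.
\end{lem}
\begin{proof}
Take $x$ of greatest dimension in $Q\setminus S$.
Then $x$ and $x'$ are maximal, $g$ restricts to $Q\setminus\{x\}\fto Q'\setminus\{x'\}$, and $gs_x=s_{x'}$.
The first claim follows by the pasting law and induction on the size of $Q\setminus S$.
It applies to representable presheaves by Lemma \ref{lem:free}.
\end{proof}

\section{Mapping cylinders}\label{sec:cylinders}

\subsection{Mixed products}

We will need cylinders over intervals other than the arrow, so we work in the following generality.

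\begin{dfn}[Mixed product]
Let $A$ be a complex, $K\subseteq A$ a closed subset, and $f\colon U\fto W$ an embedded functor of complexes.
The \emph{mixed product} is the set
\[
A\otimes_{K,f}U\eqdef\big((A\setminus K)\times U\big)\amalg\big(K\times W\big).
\]
Both summands have the product order, and $(b,w)\in K\times W$ lies below $(a,x)\in(A\setminus K)\times U$ when $b\le a$ and $w\in f(x)$.
The dimension of a pair is the sum of the dimensions.
We orient $K\times W$ as $K\otimes W$, and for $a\notin K$ we let $\Delta^\a(a,x)$ consist of
\begin{itemize}
\item the pairs $(b,x)$ with $b\in\Delta^\a a\setminus K$,
\item the pairs $(b,w)$ with $b\in\Delta^\a a\cap K$, $w\in f(x)$, and $\dim w=\dim x$,
\item the pairs $(a,x')$ with $x'\in\Delta^{(-)^{\dim a}\a}x$.
\end{itemize}
For all $(a,x)\in A\otimes U$, we define the closed subset
\[
\varphi(a,x)\eqdef\big((\cl a\setminus K)\times\cl x\big)\cup\big((\cl a\cap K)\times f(x)\big).
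\]
\end{dfn}

\begin{exm}
For $A=I$ and $K=\{1\}$, this is the mapping cylinder of $f$.
If $f$ sends the 2-globe to a whiskered 2-cell, then one end of the cylinder is not round, but it forms a disc together with one of the two sides.
For $f\colon I\to\pt$, the mixed product is the partial Gray cylinder of \cite{CH24b}, with the factors in the opposite order.
\end{exm}

\begin{prop}\label{prop:mixed}
The mixed product $Q\eqdef A\otimes_{K,f}U$ is a complex, and $\varphi$ is an embedded functor $A\otimes U\fto Q$.
It forms a cellular square with its restriction $K\otimes U\fto K\otimes W$.
\end{prop}
\begin{proof}
The closed subset $K\otimes W$ of $Q$ is a complex.
Fix $t=(a,x)\in A\otimes U$, of dimension $d$, and let $D_m^\a\eqdef\bd{m}{\a}t$.
An element of $(A\setminus K)\times U$ is in $\varphi(D_m^\a)$ exactly when it is in $D_m^\a$.
By \eqref{eq:gray} and (E1) for $f$, an element $(b,w)\in K\times W$ is in $\varphi(D_m^\a)$ exactly when
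\begin{equation}\label{eq:member}
b\in\bd{k}{\a}a\quad\text{and}\quad w\in\bd{m-k}{(-)^k\a}f(x)\quad\text{for some $k$.}
\end{equation}

First, we check (E2) for $\varphi$ at $t$.
For $z\in(A\setminus K)\times U$, the poset in question is empty or has least element $z$.
For $z=(b,w)\in K\times W$, it is the union over $k$ of the products
\[
\{b'\in\bd{k}{\a}a\mid b\le b'\}\times\{x'\in\bd{m-k}{(-)^k\a}x\mid w\in f(x')\}.
\]
Each factor is empty or connected.
The first grows with $k$ and the second shrinks, so any two non-empty products meet.
Hence the union is empty or connected.

If $a\in K$, then $\varphi(t)$ is the molecule $\cl a\otimes f(x)$, and (E1) follows from \eqref{eq:gray} and \eqref{eq:member}.
If $a\notin K$, then $\varphi(t)$ is the lower set of $(a,x)$ in $Q$.
We show by induction on $d$ that it is an atom and that (E1) holds at $t$.
If $\dim x=0$, then $f(x)$ is a point and $\varphi$ identifies $\cl t$ with $\varphi(t)$, so suppose $\dim x>0$.

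By induction, $\varphi(\partial t)=\varphi(t)\setminus\{(a,x)\}$ is a complex, and $\varphi$ restricts to a functor on $\partial t$.
By Lemma \ref{lem:labelling} and (E2) at $t$, this sends the molecule $D_m^\a$ to the closed subset $\varphi(D_m^\a)$ for all $m<d$.
Thus $Z^\a\eqdef\varphi(D_{d-1}^\a)$ is a molecule, with $\bd{m}{\beta}Z^\a=\varphi(D_m^\beta)$ for $m<d-1$.
By \eqref{eq:gray}, its elements of dimension $d-1$ are precisely those listed in $\Delta^\a(a,x)$, and there is at least one because $\dim x>0$.
We claim that
\begin{equation}\label{eq:round}
\varphi(D_m^-)\cap\varphi(D_m^+)=\varphi(D_{m-1}^-)\cup\varphi(D_{m-1}^+)\qquad\text{for all $m<d$.}
\end{equation}
The right-hand side is contained in the left-hand side.
For elements of $(A\setminus K)\times U$, the converse is the roundness of $\cl t$.
Suppose that $(b,w)\in K\times W$ satisfies \eqref{eq:member} for the sign $\a$ with index $k$, and for the sign $-\a$ with index $l\ge k$.
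\begin{itemize}
\item If $l=k$, then $b\in\bd{k}{-}a\cap\bd{k}{+}a$.
Since $b\ne a$ and $\cl a$ is round, $b\in\bd{k-1}{\beta}a$ for some $\beta$.
As $w$ lies in both $(m-k)$-boundaries of $f(x)$, we get $(b,w)\in\varphi(D_{m-1}^\beta)$.
\item If $l>k$, then $w\in\bd{m-1-k}{(-)^k\a}f(x)$.
Indeed, for $l=k+1$ this is the hypothesis, and for larger $l$ it follows from the nesting of boundaries.
So $(b,w)\in\varphi(D_{m-1}^\a)$.
\end{itemize}
This proves \eqref{eq:round}.
It follows that $Z^-$ and $Z^+$ are round molecules of dimension $d-1$ which meet exactly in their common boundary.
Therefore $\varphi(t)$ is the atom $Z^-\celto Z^+$, and (E1) holds at $t$.
We conclude by Lemma \ref{lem:embedded}; the square is cellular by construction.
\end{proof}

\begin{lem}\label{lem:functorial}
Let $Q=A\otimes_{K,f}U$ and $Q'=A'\otimes_{K',f'}U'$ be mixed products.
Let $p\colon A'\to A$ and $q\colon U'\to U$ be cartesian maps and $\iota\colon W'\incl W$ an inclusion, with $K'=p^{-1}K$ and $\iota f'=fq$.
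\begin{enumerate}
\item The function $r\colon Q'\to Q$ given by $p\times q$ and $p\times\iota$ is a cartesian map, and $r\varphi'=\varphi(p\otimes q)$.
\item There is an embedded functor $\pi\colon Q\fto W$ with $\pi(a,x)=f(x)$ and $\pi(b,w)=\cl w$ on the two summands, and $\pi r=\iota\pi'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(b,x)\in K'\otimes U'$.
By Lemma \ref{lem:labelling}, $p\otimes\iota$ sends the molecule $\cl b\otimes f'(x)$ to the colimit of the atoms $\cl p(c)\otimes\cl\iota(w)$, for $c\le b$ and $w\in f'(x)$.
The indices whose term contains a given element form the product of a poset with a greatest element and a poset with a least element.
So the colimit is the union $\cl p(b)\otimes f(q(x))$.
Thus $(p\otimes\iota)\varphi'$ and $\varphi(p\otimes q)$ agree on $K'\otimes U'$.
By Lemma \ref{lem:cellular}, we obtain a functor $Q'\fto Q$, which sends $\cl z$ to $\cl r(z)$.
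Hence $r$ is a map.

The map $p\otimes\iota$ is cartesian, so consider $(a,x)\in(A'\setminus K')\times U'$ and $z\le r(a,x)$.
Define $z'\le(a,x)$ by lifting the two coordinates of $z$ separately.
It is the greatest element below $(a,x)$ whose image is below $z$.
The only case that does not follow coordinatewise is that of $(c,w)\in K'\times W'$ and $z'=(b,x')$ with $b\notin K'$.
Here $\iota(w)\in f(q(x'))=\iota f'(x')$, so $w\in f'(x')$ as required.

The computation in the first paragraph, for $p\colon A\to\pt$, shows that the projection $K\otimes W\to W$ and the composite $A\otimes U\to U\fto W$ agree on $K\otimes U$.
They induce $\pi$, and the last equation is checked on atoms.
\end{proof}

\subsection{The cylinder over a nerve}

\begin{dfn}[Admissible class]
A class $\K$ of complexes is \emph{admissible} if
\begin{enumerate}
\item it contains all acyclic complexes,
\item it contains every complex that has a local embedding into one of its members,
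\item it contains $A\otimes_{K,f}U$ whenever it contains $A$, $U$, and $W$.
\end{enumerate}
We regard $\K$ as a category whose morphisms are functors.
A \emph{$\K$-diagrammatic set} is a presheaf on the full subcategory of $\odot$ on the atoms in $\K$.
These form a category $\dSet{\K}$.
\end{dfn}

\begin{lem}
The class $\Reg$ of all complexes and the class $\Ac$ of acyclic complexes are admissible.
\end{lem}
\begin{proof}
For $\Reg$, this is Proposition \ref{prop:mixed}.
A local embedding sends directed cycles to closed directed walks, so $\Ac$ satisfies the second condition.
The projection $A\otimes_{K,f}U\to A$ sends each edge to an edge or a vertex.
If $A$ is acyclic, a cycle must then lie in a fibre.
This is the graph of $U$ or of $W$, possibly with all its edges reversed.
\end{proof}

\noindent We fix an admissible class $\K$.
Its atoms are closed under faces, hence under retracts, so the description of monomorphisms by cell attachments carries over to $\dSet{\K}$.
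The Gray product extends along colimits to $\dSet{\K}$.

\begin{dfn}[Exact functor]
A functor from $\dSet{\K}$, or from one of its slices, to a cocomplete $\infty$-category is \emph{exact} if it preserves coproducts, pushouts along monomorphisms, and transfinite composites of monomorphisms.
\end{dfn}

\begin{rmk}\label{rmk:exact}
The inclusion of presheaves of sets into presheaves of spaces is exact, so every left Kan extension from atoms is exact.
By induction on skeleta, a transformation of exact functors is invertible if it is so on atoms.
Thus an exact functor is the left Kan extension of its restriction to atoms.
In particular, natural equivalences and natural pushout squares of exact functors can be specified on atoms.
\end{rmk}

\begin{dfn}[Mixed product at a vertex]
Let $Y$ be a $\K$-diagrammatic set with a vertex $v\colon\pt\incl Y$, and let $f\colon U\fto W$ be an embedded functor in $\K$.
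For $Z$ over $Y$, we put
\[
Z\otimes_fU\eqdef\colim_{A\to Z}A\otimes_{K,f}U,
\]
where $A$ ranges over cells of $Z$, and $K\subseteq A$ is the inverse image of $v$.
For a closed subset $S\subseteq U$, we write $Z\otimes_fS$ for the mixed product with the restriction $S\fto W$.
\end{dfn}

\begin{rmk}\label{rmk:mono}
This construction preserves colimits in $Z$.
Its value is $W$ on the vertex $v$, and $U$ on any other vertex.
If $Z'\subseteq Z$ and $f'\colon U'\fto W'$ is a restriction of $f$ to closed subsets, then
\[
(Z'\otimes_fU)\amalg_{Z'\otimes_{f'}U'}(Z\otimes_{f'}U')\longrightarrow Z\otimes_fU
\]
is a monomorphism.
Indeed, it suffices to check this for $\partial A\subseteq A$, where it is the inclusion of a union of two closed subsets.
\end{rmk}

\begin{dfn}[Nerve]
The \emph{nerve} of $P\in\K$ is the $\K$-diagrammatic set $\N P$ whose cells of shape $U$ are the functors $U\fto P$.
Since cartesian maps are functors, there is a monomorphism $\eta\colon P\to\N P$.
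\end{dfn}

\begin{dfn}[Cylinder over a nerve]
Let $Y$ have distinct vertices $0$ and $1$, and form mixed products at $1$.
For a cell $f\colon U\fto P$ of $\N P$, put
\[
\B(f)\eqdef(Y\otimes_{f^\circ}U)\amalg_{W_f}P.
\]
By Lemmas \ref{lem:factor} and \ref{lem:functorial}, this is functorial in the cell.
It extends to a colimit-preserving functor from objects $\chi\colon X\to\N P$ over $\N P$ to objects $b\colon P\to\B(X)$ under $P$.
The vertex $0$ and the functors $\pi$ of Lemma \ref{lem:functorial} give natural morphisms
\[
i\colon X\to\B(X),\qquad\pi\colon\B(X)\to\N P,\qquad\text{with }\pi i=\chi\text{ and }\pi b=\eta.
\]
\end{dfn}

\begin{lem}\label{lem:B}
Let $\chi\colon X\to\N P$.
\begin{enumerate}
\item If $X$ is a complex $V$ and $\chi=\N f\circ\eta$ for an embedded functor $f\colon V\fto P$, then $\B(V)=Y\otimes_fV$, with $i$ and $b$ as its two ends.
\item In general, $b$ is a transfinite composite of pushouts of inclusions $Y\otimes_g\partial U\incl Y\otimes_gU$, with $g=(\chi c)^\circ$, one for each non-degenerate cell $c\colon U\to X$.
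\end{enumerate}
\end{lem}
\begin{proof}
For the first claim, let $f_x\colon\cl x\fto f(x)$ be the restriction of $f$.
For each cell $A\to Y$, the complex $A\otimes_f\cl x$ is the union of $A\otimes_{f_x}\cl x$ and $K\otimes P$ along $K\otimes f(x)$.
Moreover, $A\otimes_fV$ is the colimit of these complexes under $K\otimes P$, since $S\mapsto A\otimes_fS$ preserves non-empty unions and intersections.
Taking the colimit over $A$, we find that $Y\otimes_fV$ is the colimit of the objects $\B(\cl x)$ under $P$, which is $\B(V)$.

For the second, build $X$ by attaching its non-degenerate cells.
By Lemma \ref{lem:factor}, the morphism $\B(\partial U)\to\B(U)$ associated with $c$ is a pushout of the same morphism computed over $\N W_{\chi c}$.
The first claim identifies the latter.
\end{proof}

\section{Segal presheaves}\label{sec:segal}

\subsection{Definition and first properties}

\begin{dfn}[Segal presheaf]
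A presheaf of spaces on $\K$ is \emph{Segal} if it sends $\varnothing$ to a point and attaching squares to pullbacks.
Segal presheaves form a reflective subcategory $\Seg_\K$.
By Lemma \ref{lem:free}, it contains the representable presheaves $\y P$, and by the proof of Lemma \ref{lem:cellular}, $\y\colon\K\to\Seg_\K$ sends cellular squares to pushouts.

We let $\F\colon\dSet{\K}\to\Seg_\K$ be the exact functor $\F X\eqdef\colim_{U\to X}\y U$.
It comes with a counit $\F\N P\to\y P$, natural in $P\in\K$.
\end{dfn}

\begin{lem}\label{lem:F}
For $P\in\K$, the composite $\F P\to\F\N P\to\y P$ is invertible.
For a mixed product at a vertex, there is a natural equivalence
\[
\F(Y\otimes_fU)\simeq\F(Y\otimes U)\amalg_{\y U}\y W,
\]
where the pushout is along the inclusion of the vertex and $\y f$.
\end{lem}
\begin{proof}
The first claim holds for $\varnothing$ and for atoms.
Any other $P$ is the union of the smaller complexes $P\setminus\{x\}$ and $\cl x$ along $\partial x$, for $x$ maximal, and both $\F$ and $\y$ send this square to a pushout.

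For the second, let $Z$ range over objects over $Y$, and let $K\subseteq Z$ be the inverse image of the vertex.
The functors $\F(K\otimes U)$, $\F(K\otimes W)$, $\F(Z\otimes U)$, and $\F(Z\otimes_fU)$ are exact in $Z$.
On atoms they form a natural pushout square, by Proposition \ref{prop:mixed} and Lemma \ref{lem:functorial}.
Its side $\F(K\otimes U)\to\F(K\otimes W)$ lies over $\y f$.
Now apply Remark \ref{rmk:exact} and take $Z=Y$.
\end{proof}

\begin{dfn}[Complete Segal presheaf]
Globular sums are built from globes by cellular squares, so restriction along $\Theta\subseteq\K$ is a functor $\rho\colon\Seg_\K\to\Flag$.
It has a left adjoint $\lambda$.
A Segal presheaf $C$ is \emph{$n$-complete} if $\rho C\in\Cat_n$.
We write $\Cat_n^\K$ for the full subcategory on these.
\end{dfn}

\begin{rmk}\label{rmk:conservative}
The functor $\rho$ is conservative.
This follows from the attaching squares, by induction on the dimension and then on the size of a complex.
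\end{rmk}

\noindent We now use the \emph{pasting theorem}: if $P$ is acyclic, then for each $k$, the nerve of the $k$-skeleton of $P$ is obtained from that of the $(k-1)$-skeleton by a pushout in $\Flag$, with one copy of $\partial O^k\to O^k$ for each element of dimension $k$.
This is a case of the main theorem of \cite{Cha26}, which extends that of \cite{Cam23}.

\begin{prop}\label{prop:acyclic}
The functor $\rho\colon\Seg_\Ac\to\Flag$ is an equivalence.
Hence $\Cat_n^\Ac\simeq\Cat_n$.
\end{prop}
\begin{proof}
Comparing the skeleta of $P$ and $P\setminus\{x\}$, the pasting theorem implies that $\nu$ sends attaching squares in $\Ac$ to pushouts.
Restriction of presheaves along $\Theta\subseteq\Ac$ preserves colimits and sends $\y P$ to $\nu P$.
Thus it preserves local equivalences as well as local objects, and commutes with the reflectors.
Since $\Theta$ is full in $\Ac$, the unit $\id\to\rho\lambda$ is invertible.
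We conclude by Remark \ref{rmk:conservative}.
\end{proof}

\begin{rmk}\label{rmk:extension}
We identify $\Seg_\Ac$ with $\Flag$.
For general $\K$, we then have $\lambda\nu P\simeq\y P$ for acyclic $P$.
The left Kan extension $\dSet{\Ac}\to\dSet{\K}$ fixes acyclic complexes, so it preserves monomorphisms and Gray products.
By Remark \ref{rmk:exact}, it corresponds to $\lambda$ under $\F$.
We leave this extension implicit.
\end{rmk}

\subsection{An acyclic walking equivalence}

The following recursive description of the walking equivalence is that of \cite{HLOR25}; see also \cite{ORW26}.
Our task is to realise it with acyclic shapes.

\begin{dfn}[Walking equivalence]\label{dfn:walking}
Let $\Gamma$ be the graph with edges $e\colon0\to1$ and $e^L,e^R\colon1\to0$, seen as an $\Ac$-diagrammatic set, so that $\F\Gamma$ is the free category on it.
For a flagged category $C$ with a pair of objects, let $\Phi C$ be the pushout of
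\[
\F\Gamma\longleftarrow\partial O^2\amalg\partial O^2\longrightarrow\Sigma C\amalg\Sigma C,
\]
where the left-hand map picks the parallel pairs $(e\cp{}e^L,\id_0)$ and $(\id_1,e^R\cp{}e)$.
We equip $\Phi C$ with the objects $0,1$ of $\Gamma$.
Put $\EE_m\eqdef\Phi^m(O^1)$.
The edge $e$ gives a map $\EE_0\to\EE_1$, hence maps $\EE_m\to\EE_{m+1}$, and we let $\EE\eqdef\colim_m\EE_m$.
Then $\Phi\EE\simeq\EE$.

The \emph{distinguished cells} of $\EE$ are $e$ and, recursively, the two suspended copies of each distinguished cell.
Since $\Sigma$ preserves pushouts, $\EE_{m+1}$ is obtained from $\EE_m$ by a pushout of $\Sigma^m(\EE_0\to\EE_1)$ along each distinguished $(m+1)$-cell.
\end{dfn}

\begin{lem}\label{lem:local}
A flagged category is in $\Cat_n$ if and only if it is local with respect to
\begin{equation}\label{eq:generators}
\Sigma^k\EE\to O^k\quad(k\ge0),\qquad\qquad O^k\incl O^{k+1}\quad(n\le k<\infty),
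\end{equation}
where the latter are the input boundary inclusions.
\end{lem}
\begin{proof}
A complete object is local for the second family exactly when its cells above dimension $n$ are invertible.
So we may take $n=\infty$.
Locality for the first family means that $C$ and all its iterated hom-objects $D$ are local for $\EE\to\pt$.

Assume this.
The map $\EE\simeq\Phi\EE\to\Phi\pt$ is a pushout of two copies of $\Sigma\EE\to O^1$, so each $D$ is local for $\Phi\pt\to\pt$.
Since $\Map(\Phi\pt,D)$ is the space of invertible 1-cells, $C$ is complete.
A coinductive equivalence of dimension $k+1$ extends to $\Sigma^k\EE$ by successive choices, so it is homotopic to an identity.

Conversely, let $C\in\Cat_\infty$.
Any map $\EE\to D$ sends the distinguished cells to coinductive equivalences, hence to invertible cells.
So $\Map(\EE,D)=\lim_mM_m$, where $M_m\subseteq\Map(\EE_m,D)$ consists of the maps that invert the distinguished cells.
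By completeness, each fibre of $M_{m+1}\to M_m$ is a product of spaces of left or right inverses of invertible cells, and is contractible.
Finally, $M_0\simeq\Map(\pt,D)$, again by completeness.
\end{proof}

\noindent It follows that $\Cat_n^\K$ is the localisation of $\Seg_\K$ at the images of \eqref{eq:generators} under $\lambda$.
We write $\Lo$ for its reflector.

\begin{lem}\label{lem:suspension}
For $Y\in\dSet{\Ac}$, let $Y[k]\eqdef(Y\otimes O^k)\amalg_{Y\otimes\partial O^k}\partial O^k$.
Then $\F(Y[k])\simeq\Sigma^k\F Y$ under $\partial O^k$, naturally in $Y$.
\end{lem}
\begin{proof}
Both sides are exact functors to $\Flag_{\partial O^k/}$, so let $Y$ be an atom $A$.
Define $c\colon A\otimes O^k\to\Su^kA$ by $c(a,\top)=\Su^ka$ and $c(a,x)=x$ for $x\in\partial O^k$.
This is natural in $A$, and we check that it is a map.
On $A\otimes\partial O^k$, it is the projection.
By \eqref{eq:gray}, it sends $\bd{m}{\a}(a,\top)$ onto $\bd{m}{\a}O^k$ if $m<k$, and onto $\Su^k\bd{m-k}{\a}a$ otherwise, which is (E1).
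For $z=\Su^kb$, the poset in (E2) is empty or has least element $(b,\top)$.
For $z\in\partial O^k$, it is the same as for the projection $A\otimes O^k\to O^k$, which is a map.
Now $c$ forms a cellular square with $A\otimes\partial O^k\to\partial O^k$, so $\F(A[k])\simeq\nu\Su^kA\simeq\Sigma^k\nu A$.
\end{proof}

\begin{dfn}[The interval]
Let $Y\in\dSet{\Ac}$ have distinct vertices $0,1$, and let $g\colon I\fto I\cp{0}I$ be the active functor.
For $v\in\{0,1\}$, form the mixed product at $v$ and put
\[
Y\langle v\rangle\eqdef(Y\otimes_gI)\amalg_{Y\otimes\partial I}\partial I.
\]
This contains the graph $\{0,1\}\langle v\rangle$, which is a path of length two parallel to a single edge.
Let $\Psi Y$ be obtained by attaching $Y\langle0\rangle$ and $Y\langle1\rangle$ to $\Gamma$ along these graphs.
For $v=0$, the path goes to $e\cp{}e^L$; for $v=1$, it goes to $e^R\cp{}e$; in both cases, the single edge goes to the degenerate edge on $v$.

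By Remark \ref{rmk:mono}, $\Psi$ preserves monomorphisms under $\{0,1\}$.
The \emph{interval} $E$ is the union of the sequence $I\incl\Psi I\incl\Psi^2I\incl\cdots$ induced by $e$.
We write $\partial E\eqdef\{0,1\}$.
\end{dfn}

\begin{lem}\label{lem:interval}
There is an equivalence $\F E\simeq\EE$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:F}, $\F(Y\langle v\rangle)$ is obtained from $\F(Y\otimes I)$ by two pushouts, one along $\y g$ and one along $\F(Y\otimes\partial I)\to\y\partial I$.
Taking them in the other order, Lemma \ref{lem:suspension} gives
$\F(Y\langle v\rangle)\simeq\Sigma\F Y\amalg_{\y I}\y(I\cp{0}I)$.
So $\F$ sends $\{0,1\}\langle v\rangle\incl Y\langle v\rangle$ to a pushout of $\partial O^2\to\Sigma\F Y$.
Hence $\F\Psi Y\simeq\Phi\F Y$ under $\F\Gamma$, naturally in $Y$, and we pass to the colimit.
\end{proof}

\begin{prop}\label{prop:cylinder}
For each $X\in\dSet{\K}$, the functor $\Lo\F$ inverts the projection $E\otimes X\to X$.
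\end{prop}
\begin{proof}
By exactness, it suffices to treat an atom $U$ of dimension $k$, assuming the claim for complexes of smaller dimension.
For an atom $A$, Proposition \ref{prop:mixed} with $K=A$ and $f=s$ gives a functor $A\otimes O^k\fto A\otimes U$, natural in $A$.
It forms a cellular square with $A\otimes\partial O^k\fto A\otimes\partial U$.
Therefore
\[
\F(Y\otimes U)\simeq\F(Y\otimes\partial U)\amalg_{\F(Y\otimes\partial O^k)}\F(Y\otimes O^k)
\]
naturally in $Y$.
Applying this to $E\to\pt$, we reduce to $U=O^k$.
Here the projection factors as $E\otimes O^k\to E[k]\to O^k$.
The first morphism is a pushout of $E\otimes\partial O^k\to\partial O^k$ along a monomorphism, so it is inverted.
By Lemmas \ref{lem:suspension} and \ref{lem:interval}, $\F$ sends the second to $\lambda(\Sigma^k\EE\to O^k)$, which $\Lo$ inverts.
\end{proof}

\section{The comparison theorem}\label{sec:comparison}

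\subsection{Open boxes}

\begin{dfn}[Open box]
Let $f\colon U\fto W$ be an active functor in $\K$, and form mixed products at the vertex $1$ of $E$.
The \emph{composition box} of $f$ is
\[
j_f\colon E\otimes_f\partial U\incl E\otimes_fU.
\]
If $W$ is an atom of the same dimension as $U$, then $f$ restricts to $\partial f\colon\partial U\fto\partial W$, and the \emph{reshaping box} of $f$ is
\[
j'_f\colon U\amalg_{\partial U}(E\otimes_{\partial f}\partial U)\incl E\otimes_fU,
\]
where $U$ is the end at $0$.
We let $J_n$ consist of all these boxes, together with the inclusions $O^k\incl O^{k+1}$ for $n\le k<\infty$.
\end{dfn}

\begin{comm}
A filler for $j_f$ composes a diagram of shape $W$ into a cell of shape $U$, given composites for the faces.
A filler for $j'_f$ goes the other way, and recovers a cell of shape $W$ from a cell between the composites of its boundaries.
For $f=\id_U$, the two boxes are the pushout-products of $\partial U\incl U$ with the two vertices of $E$.
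\end{comm}

\begin{dfn}[The model structure]
The functor $E\otimes-$ preserves colimits, and by Remark \ref{rmk:mono} it is an exact cylinder in the sense of Cisinski.
Write $\square$ for the pushout-product with respect to $\otimes$.
By \cite[Th\'eor\`eme 1.3.22, Proposition 1.3.36]{Cis06}, there is a cofibrantly generated model structure $\M_n^\K$ on $\dSet{\K}$ whose cofibrations are the monomorphisms, and in which the morphisms
\begin{equation}\label{eq:anodyne}
(\partial E\incl E)^{\square m}\mathbin{\square}j,\qquad m\ge0,\quad j\in J_n,
\end{equation}
are acyclic cofibrations.
The right lifting property against them characterises the fibrant objects and the fibrations between fibrant objects.
\end{dfn}

\begin{lem}\label{lem:inverts}
The functor $\Lo\F$ inverts the weak equivalences of $\M_n^\K$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:F} and Proposition \ref{prop:cylinder}, $\Lo\F$ inverts $W\incl E\otimes_fV$ for every embedded functor $f\colon V\fto W$.
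So it inverts the composition boxes, by 2-out-of-3.
It also follows that $\Lo$ inverts the retraction $\F(E\otimes_fV)\to\F\N W\to\y W$ induced by $\pi$.
These retractions identify the images under $\Lo\F$ and $\Lo\y$, respectively, of the squares
\begin{equation}\label{eq:squares}
\begin{tikzcd}
\partial U \arrow[r,hook] \arrow[d,hook] & E\otimes_{\partial f}\partial U \arrow[d,hook] && \partial U \arrow[r,"\partial f"] \arrow[d,hook] & \partial W \arrow[d,hook]\\
U \arrow[r,hook] & E\otimes_fU && U \arrow[r,"f"] & W.
\end{tikzcd}
\end{equation}
The second is cellular, so $\Lo\F$ inverts the reshaping boxes.
It inverts the rest of $J_n$ by Lemma \ref{lem:local}.
If it inverts a monomorphism $j$, then it inverts $\partial E\otimes j$ and $E\otimes j$, hence their corner map.
Thus it inverts \eqref{eq:anodyne}.

An acyclic cofibration with fibrant codomain is a retract of a transfinite composite of pushouts of \eqref{eq:anodyne}, so it is inverted.
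Composing with a fibrant replacement, we find that all acyclic cofibrations are inverted.
We conclude by Ken Brown's lemma.
\end{proof}

\begin{prop}\label{prop:key}
In $\M_n^\K$,
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=34pt]
\item $\eta\colon P\to\N P$ is a weak equivalence for each $P\in\K$;
\item $\N$ sends attaching squares to homotopy pushouts.
\end{enumerate}
\end{prop}
\begin{proof}
Take the cylinder over $\N P$ with $Y=E$.
By Lemma \ref{lem:B}, each $b\colon P\to\B(X)$ is built from composition boxes, so it is a weak equivalence.
By 2-out-of-3, so is $\B(\eta)$ in the commutative diagram
\[\begin{tikzcd}
P \arrow[r,"i"] \arrow[d,"\eta"'] & \B(P)=E\otimes P \arrow[d,"\B(\eta)"] &\\
\N P \arrow[r,"i"] & \B(\N P) \arrow[r,"\pi"] & \N P.
\end{tikzcd}\]
The upper $i$ is built from reshaping boxes of identities, so it is a weak equivalence.
Hence the lower $i$ has a right inverse in the homotopy category.
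It also has the left inverse $\pi$.
So it is a weak equivalence, and so is $\eta$.
This proves (N1).

By (N1), $\N$ sends the union of $P\setminus\{x\}$ and $\cl x$ along $\partial x$ to a homotopy pushout.
It therefore suffices to prove (N2) for the greatest element of an atom $W$.
Consider \eqref{eq:squares} for $f=s\colon O^k\fto W$.
The first square is a homotopy pushout, since $j'_s$ is a weak equivalence.
It maps to the nerve of the second square, by $\eta$ on the left-hand column and by $\pi$ on the right-hand column.
These are weak equivalences, because $\pi b=\eta$.
\end{proof}

\subsection{Proof of the comparison theorem}

We isolate a formal step which will be used again.

\begin{lem}\label{lem:recognition}
Consider a model structure on $\dSet{\K}$ whose cofibrations are the monomorphisms and which satisfies \textup{(N1)} and \textup{(N2)}.
Then $\gamma\N$ extends to a colimit-preserving functor $\G$ on $\Seg_\K$, and $\G\F\simeq\gamma$.
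If $\G\lambda$ inverts \eqref{eq:generators}, then $\G$ factors through $\Lo$, and every morphism inverted by $\Lo\F$ is a weak equivalence.
\end{lem}
\begin{proof}
The extension exists by (N2) and $\N\varnothing=\varnothing$.
The functors $\gamma$ and $\G\F$ are exact, and $\eta$ identifies them on atoms.
The last claim follows from Lemma \ref{lem:local}.
\end{proof}

\begin{thm}\label{thm:comparison}
Let $\K$ be admissible and $n\in\mathbb{N}\cup\{\infty\}$.
Then $\Lo\F$ induces an equivalence between the $\infty$-category of $\M_n^\K$ and $\Cat_n^\K$.
In particular, the weak equivalences are exactly the morphisms inverted by $\Lo\F$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:inverts} and exactness, $\Lo\F\simeq\overline{\F}\gamma$ for a colimit-preserving functor $\overline{\F}$.
Proposition \ref{prop:key} and Lemma \ref{lem:recognition} provide $\G$ with $\G\F\simeq\gamma$.

The images of \eqref{eq:generators} under $\lambda$ are the images under $\F$ of $E[k]\to O^k$ and of members of $J_n$.
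The former are weak equivalences, because the projections from $E\otimes\partial O^k$ and $E\otimes O^k$ are, and $E[k]$ is a homotopy pushout.
So $\G\simeq\overline{\G}\Lo$, and $\overline{\G}\,\overline{\F}\gamma\simeq\gamma$.
Hence $\overline{\G}\,\overline{\F}\simeq\id$.

In the other direction, $\overline{\F}\,\overline{\G}\Lo\y\simeq\Lo\F\N$.
The counit $\Lo\F\N P\to\Lo\y P$ is natural with respect to all functors, and is invertible by (N1) and Lemma \ref{lem:F}.
So the colimit-preserving functors $\overline{\F}\,\overline{\G}\Lo$ and $\Lo$ agree on $\K$.
Hence $\overline{\F}\,\overline{\G}\simeq\id$.
\end{proof}

\begin{cor}\label{cor:acyclic}
The model structure $\M_n^\Ac$ presents $\Cat_n$.
For any admissible $\K$, restriction $\dSet{\K}\to\dSet{\Ac}$ is right Quillen, and its derived functor is the conservative functor $\rho\colon\Cat_n^\K\to\Cat_n$.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{prop:acyclic}.
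By Remark \ref{rmk:extension} and Theorem \ref{thm:comparison}, the left adjoint of restriction preserves monomorphisms and weak equivalences, and induces $\Lo\lambda$.
The right adjoint of $\Lo\lambda$ is $\rho$.
\end{proof}

\section{The diagrammatic and semi-strict models}\label{sec:models}

From now on $\K=\Reg$, so that $\K$-diagrammatic sets are ordinary diagrammatic sets.

\subsection{Marked cylinders}

A \emph{marked diagrammatic set} has a set of marked cells of positive dimension, which includes the degenerate ones.
A \emph{marked directed complex} is a presheaf on atoms and inclusions, with a set of marked cells of positive dimension.
In both settings, $X^\flat$ denotes the least marking, and $U^\m$ is an atom with its greatest element marked.

\begin{dfn}[Marked horn]
Let $U$ be an atom of dimension $k+1$ with a marking, and let $x\in\Delta^\a\top$.
The inclusion of $U\setminus\{x,\top\}$, with the induced marking, is a \emph{marked horn} \cite{CH24c,CH25} if
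\begin{enumerate}
\item $\top$ is marked, and $x$ is marked if and only if all of $\Delta^{-\a}\top$ is;
\item there are molecules $L_i,R_i$ of dimension $\le i$, whose $i$-dimensional elements are marked, such that
\[
\bd{k}{\a}U=L_k\cp{k-1}(\cdots(L_1\cp{0}\cl x\cp{0}R_1)\cdots)\cp{k-1}R_k.
\]
\end{enumerate}
\end{dfn}

\noindent Marked diagrammatic sets carry the coinductive $(\infty,n)$-model structure of \cite{CH24c}, and marked directed complexes carry the weak model structure for $(\infty,n)$-categories of \cite{CH25}.
In both, monomorphisms are cofibrations and marked horns are acyclic.
What we recalled about $\gamma$ also holds for the weak model structure, since a combinatorial weak model category is connected to a model category by Quillen equivalences \cite{BH22}.

\begin{dfn}[Marked nerve]
A cell $f\colon U\fto P$ of $\N P$ is \emph{thin} if $\dim W_f<\dim U$.
We write $\N^\m P$ for $\N P$ with its thin cells marked, and also for its restriction to a marked directed complex.
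\end{dfn}

\begin{lem}\label{lem:marked}
In both settings, $\eta\colon P^\flat\to\N^\m P$ is a weak equivalence, and $\N^\m$ sends attaching squares to homotopy pushouts.
\end{lem}
\begin{proof}
We form the cylinder over $\N P$ with $Y=I$.
This construction and Lemma \ref{lem:B} apply equally to presheaves on atoms and inclusions, where every cell counts as non-degenerate.
In $\B(X)$, we mark the cylinder over each cell $c$ of $X$, and we mark $i(c)$ when $\chi c$ is thin.
Then $\pi$ preserves markings, and so does $i\colon\N^\m P\to\B(\N P)$.

Let $f\colon U\fto W$ be active, with $\dim U=k$.
In the atom $Q\eqdef I\otimes_fU$, mark all the elements $(e,x)$, and mark $(0,\top)$ if $\dim W<k$.
With $R_i\eqdef I\otimes\bd{i-1}{+}U$, we have
\[
\bd{k}{-}(I\otimes U)=(\cdots((\{0\}\otimes U)\cp{0}R_1)\cdots)\cp{k-1}R_k.
\]
Indeed, by \eqref{eq:gray}, $\bd{i-1}{-}R_i=(\{0\}\otimes\bd{i-1}{+}U)\cup R_{i-1}$.
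This is both the output $(i-1)$-boundary of the preceding composite and its intersection with $R_i$.
Applying $\varphi$, we get a decomposition of $\bd{k}{-}Q$ around $\cl(0,\top)$, and the $i$-dimensional elements of $\varphi(R_i)$ are marked.
Moreover, the output faces of $Q$ are all marked exactly when $\dim W<k$.
So the composition box of $f$, with $I$ in place of $E$, is a marked horn.
The dual decomposition of $\bd{k}{+}Q$ shows that the reshaping box, when defined, is a marked horn too; here neither end is marked.

The proof of Proposition \ref{prop:key} used only Lemma \ref{lem:B} and the acyclicity of the two kinds of box, so it now applies unchanged.
\end{proof}

\subsection{Diagrammatic \texorpdfstring{$(\infty,n)$}{(infinity,n)}-categories}

For an atom $U$ of positive dimension, the diagrammatic set $\widetilde{U}$ is constructed in \cite{CH24c} as follows.
To the top cell $a\colon u\celto v$, attach cells $a^L,a^R\colon v\celto u$ and \emph{invertors} $a\cp{}a^L\celto\varepsilon u$ and $\varepsilon v\celto a^R\cp{}a$, where $\varepsilon$ denotes units.
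Then repeat the construction on the invertors, and so on.
For a round molecule $V$, let $\langle V\rangle$ be the atom with the same dimension and boundary.
We use the following results of \cite{CH24c}.
\begin{itemize}
\item In the \emph{$(\infty,n)$-model structure} on diagrammatic sets, the cofibrations are the monomorphisms and the fibrant objects are the diagrammatic $(\infty,n)$-categories.
These are characterised by the right lifting property against the acyclic cofibrations
\begin{equation}\label{eq:CH}
V\incl\widetilde{V\celto\langle V\rangle}\quad\text{($V$ round)},\qquad\qquad U\incl\widetilde{U}\quad(\dim U>n).
\end{equation}
\item The functor $(-)^\flat$ is a left Quillen equivalence to the coinductive model structure.
The fibrant objects of the latter are the diagrammatic $(\infty,n)$-categories with exactly their equivalences marked.
\end{itemize}

\begin{lem}\label{lem:CHnerve}
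The $(\infty,n)$-model structure satisfies \textup{(N1)} and \textup{(N2)}.
\end{lem}
\begin{proof}
It suffices to treat $n=\infty$, as the other structures are localisations of this one.
We first check that $\N^\m P$ is fibrant; compare \cite{Cha25}.
By Lemma \ref{lem:cellular}, a round diagram $u\colon V\to\N P$ is the same as a functor $V\fto P$.
Let $|u|\in\Mol{P}$ be its value on $V$.
This is compatible with pasting, and $|\varepsilon u|=|u|$.
By Lemma \ref{lem:free}, any two parallel round diagrams with $|u|=|v|$ bound a thin cell $u\celto v$.

Let $T$ be the set of round diagrams $a$ with $\dim|a|<\dim a$.
If $a\colon u\celto v$ is in $T$, then $|u|=|v|$.
So there are thin cells $a^*\colon v\celto u$, $a\cp{}a^*\celto\varepsilon u$, and $\varepsilon v\celto a^*\cp{}a$.
By coinduction, the members of $T$ are weakly invertible, that is, they are equivalences \cite{CH24b}.
Conversely, every equivalence $a\colon u\celto v$ is in $T$, by downward induction on its dimension.
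This is clear above $\dim P$.
Below it, an invertor of $a$ is in $T$, so $|a|\cp{}|a^*|=|u|$, which forces $\dim|a|<\dim a$.
Finally, for a round diagram $u$, Lemma \ref{lem:free} gives a parallel cell $u'$ with $|u'|=|u|$, hence an equivalence $u\celto u'$.
So $\N^\m P$ is fibrant.

Now $\eta$ is the adjunct of the weak equivalence $P^\flat\to\N^\m P$ of Lemma \ref{lem:marked} under a Quillen equivalence, which gives (N1).
By 2-out-of-3, $(\N P)^\flat\to\N^\m P$ is a weak equivalence, so (N2) also follows from Lemma \ref{lem:marked}.
\end{proof}

\begin{lem}\label{lem:localisation}
Let $U$ be an atom of dimension $k+1$.
Then $\F U\to\F\widetilde{U}$ is the pushout of $\lambda\Sigma^k(\EE_0\to\EE)$ along $\y s\colon\y O^{k+1}\to\y U$.
\end{lem}
\begin{proof}
Attaching $a^L$ and $a^R$ to $U$ gives a complex $U'$.
By their attaching squares, $\y U'$ is the pushout of $\lambda\Sigma^k(O^1\to\F\Gamma)$ along $\y s$.
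Each invertor is attached along a cartesian map from the boundary of an atom to $U'$.
By the attaching square of this atom, $\F$ turns this into the attachment of a globe along a map $\y\partial O^{k+2}\to\y U'$.
As $\y$ is fully faithful, such a map is determined by a parallel pair of cells in $\Mol{U'}$.
For the two invertors, the pairs are $(a\cp{}a^L,\id_u)$ and $(\id_v,a^R\cp{}a)$, as in $\Sigma^k\EE_1$.

So the first stage of $\widetilde{U}$ is sent to a pushout of $\lambda\Sigma^k(\EE_0\to\EE_1)$, with the invertors corresponding to the new distinguished cells.
Each later stage is a pushout of first stages, one for each invertor of the previous stage.
This matches the description of $\EE_m\to\EE_{m+1}$ in \ref{dfn:walking}.
\end{proof}

\begin{thm}\label{thm:diagrammatic}
For each $n\in\mathbb{N}\cup\{\infty\}$, the $(\infty,n)$-model structure on diagrammatic sets coincides with $\M_n^\Reg$.
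Hence the $\infty$-category of diagrammatic $(\infty,n)$-categories is equivalent to $\Cat_n^\Reg$.
\end{thm}
\begin{proof}
Let $V$ be round of dimension $k$.
The functor $s\colon O^{k+1}\fto(V\celto\langle V\rangle)$ forms a cellular square with its restriction $O^k\fto V$ to input boundaries.
By Lemma \ref{lem:localisation}, $\F$ therefore sends the two families in \eqref{eq:CH} to pushouts of
\begin{equation}\label{eq:images}
\lambda(O^k\to\Sigma^k\EE)\quad(k\ge0),\qquad\qquad\lambda(O^{k+1}\to\Sigma^k\EE)\quad(n\le k<\infty).
\end{equation}
When $V$ and $U$ are globes, we get these maps themselves.
By 2-out-of-3, a functor inverts \eqref{eq:images} if and only if it inverts the images of \eqref{eq:generators} under $\lambda$.

It follows that $\Lo\F$ inverts \eqref{eq:CH}.
By Theorem \ref{thm:comparison}, these are acyclic cofibrations in $\M_n^\Reg$, so its fibrant objects are diagrammatic $(\infty,n)$-categories.

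Conversely, by Lemma \ref{lem:CHnerve}, we may apply Lemma \ref{lem:recognition} to the $(\infty,n)$-model structure.
Since $\G\F\simeq\gamma$, the functor $\G$ inverts \eqref{eq:images}.
So each acyclic cofibration of $\M_n^\Reg$ is acyclic in the $(\infty,n)$-model structure, and each diagrammatic $(\infty,n)$-category is fibrant in $\M_n^\Reg$.
The two model structures have the same cofibrations and fibrant objects, so they are equal.
\end{proof}

\begin{cor}\label{cor:unit}
For each regular directed complex $P$, finite or not, $\eta\colon P\to\N P$ is an acyclic cofibration in the $(\infty,\infty)$-model structure.
For complexes $P$ and $R$, the derived mapping space from $P$ to $R$ is the set of strict functors $\Mol{P}\to\Mol{R}$.
\end{cor}
\begin{proof}
For finite $P$, the first claim is Lemma \ref{lem:CHnerve}.
In general, $\eta$ is the filtered colimit of the units of the finite closed subsets of $P$.
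We conclude because $\Lo\F$ preserves filtered colimits and detects weak equivalences.

For the second claim, $\Mol{R}$ is finite-dimensional and its only invertible cells are identities.
So $\y R$ is $\infty$-complete, and $\Map(\Lo\F P,\Lo\F R)\simeq\Map(\y P,\y R)$.
\end{proof}

\subsection{The semi-strict model}

Let $n$ be finite, and let $\mathcal{D}_n$ be the $\infty$-category of the weak model structure on marked directed complexes.
Its anodyne extensions are generated by the marked horns, the morphisms $U^\flat\to U^\m$ with $\dim U>n$, and the \emph{saturations} \cite{CH25}.
A saturation changes only the marking, and imposes the 2-out-of-6 rule: if $u,v,w$ are consecutive cells of the same dimension, and $u\cp{}v$ and $v\cp{}w$ are joined by marked cells to marked cells, then $u,v,w$ become marked.
The main theorem of \cite{CH25} is a Quillen equivalence between this weak model category and one that presents their semi-strict $(\infty,n)$-categories.

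\begin{dfn}[Realisation of a marked directed complex]
For a presheaf $X$ on atoms and inclusions, we again put $\F X\eqdef\colim_{U\to X}\y U$.
Remark \ref{rmk:exact} and the first claim of Lemma \ref{lem:F} hold with the same proofs.
Given a marking $T$, we let $\F^\m(X,T)$ be obtained from $\F X$ by one pushout for each $k$-dimensional cell in $T$: that of the collapse $\y O^k\to\y O^{k-1}$ along $\y O^k\to\y U\to\F X$.
This is functorial, since morphisms preserve the shapes of cells.
\end{dfn}

\begin{lem}\label{lem:Fm}
The functor $\Lo\F^\m$ induces a colimit-preserving functor $\mathcal{D}_n\to\Cat_n^\Reg$.
\end{lem}
\begin{proof}
Let $C\in\Cat_n^\Reg$.
By completeness, $\Map(\F^\m(X,T),C)$ is the union of the components of $\Map(\F X,C)$ on which the cells in $T$ become invertible.
Hence $\Lo\F^\m$ is exact, and inverts the saturations and the morphisms $U^\flat\to U^\m$ with $\dim U>n$.

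Take a marked horn, and a map from its domain to $C$ that inverts the marked cells.
By the Segal condition, an extension which inverts $\top$ consists of a $k$-cell $c$ with given boundary, together with an invertible cell between
\[
\ell_k\cp{k-1}(\cdots(\ell_1\cp{0}c\cp{0}r_1)\cdots)\cp{k-1}r_k
\]
and the composite of $\bd{k}{-\a}U$.
Here $\ell_i$ and $r_i$ are the composites of $L_i$ and $R_i$, which are invertible $i$-cells.
Composition with an invertible cell is an equivalence of hom-objects.
By completeness, the space of extensions is thus a fibre of an equivalence, and is contractible.
If all of $\Delta^{-\a}\top$ is marked, then the displayed cell is invertible, and so is $c$.
Hence marked horns are inverted.

As in Lemma \ref{lem:inverts}, all acyclic cofibrations are inverted.
This suffices, since the homotopy category of a weak model category is the localisation of its cofibrant objects at the acyclic cofibrations \cite[Section 2.2]{Hen20}.
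\end{proof}

\begin{lem}\label{lem:Gm}
The functor $\gamma\N^\m$ extends to a colimit-preserving functor $\G^\m\colon\Seg_\Reg\to\mathcal{D}_n$, and $\G^\m\F^\m\simeq\gamma$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:marked}, the extension exists and $\G^\m\F X\simeq\gamma X^\flat$ naturally.
Now $(X,T)$ is the pushout of $X^\flat$ along one copy of $U^\flat\to U^\m$ for each marked cell, naturally in $(X,T)$.
So it suffices to find, for each atom $U$ of dimension $k>0$ separately, an equivalence $\G^\m\F^\m U^\m\simeq\gamma U^\m$ under $\gamma U^\flat$.

The collapse of $O^k$ is a morphism $(O^k)^\m\to\N^\m O^{k-1}$.
It restricts to $\eta$ along the marked horn $(O^{k-1})^\flat\incl(O^k)^\m$, so it is a weak equivalence.
Thus $\G^\m$ sends the collapse to $(O^k)^\flat\to(O^k)^\m$.

Next, let $Q\eqdef I\otimes_sO^k$ be the marked cylinder of $s\colon O^k\fto U$.
Through the weak equivalence $\pi\colon Q\to\N^\m U$, its two ends represent $\G^\m\y s$.
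So $\G^\m\F^\m U^\m$ is represented by the object $Q'$ obtained by marking $(0,\top)$ in $Q$.
Let $Q''$ have $(1,\top)$ marked as well, and let $D$ be the domain of the reshaping box with $(0,\top)$ marked.
Then $D\to Q'$ is a pushout of a marked horn and $D\to Q''$ is a marked horn, so $Q'\to Q''$ is a weak equivalence.
Finally, $U^\m\to Q''$ is a composite of pushouts of marked horns, namely the composition boxes, the last of which now has both ends marked.
\end{proof}

\begin{thm}\label{thm:semistrict}
For finite $n$, there is an equivalence $\mathcal{D}_n\simeq\Cat_n^\Reg$.
Hence diagrammatic $(\infty,n)$-categories, and the weak and semi-strict $(\infty,n)$-categories of \cite{CH25}, all present the same $\infty$-category.
\end{thm}
\begin{proof}
We first show that $\G^\m$ factors through $\Lo$.
That is, for $Z\in\mathcal{D}_n$, we show that the Segal presheaf $C\eqdef\Map(\gamma\N^\m-,Z)$ is $n$-complete.
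By the proof of Lemma \ref{lem:Gm}, the map $C(O^{k-1})\to C(O^k)$ that forms identities is restriction along $(O^k)^\flat\to(O^k)^\m$.
This is an equivalence for $k>n$.
For all $k$, it is an inclusion of components, because the pushout of $(O^k)^\flat\to(O^k)^\m$ with itself is $(O^k)^\m$.

It remains to see that each invertible $k$-cell $v$ is in its image.
Let $S$ be the domain of the saturation for three $k$-globes.
A map $\F^\m S\to C$ amounts to three consecutive $k$-cells whose two binary composites are homotopic to identities.
So $v$ and its inverses determine such a map.
Since $\G^\m\F^\m\simeq\gamma$, it extends along the image of the saturation, and $v$ is homotopic to an identity.

The functors of Lemmas \ref{lem:Fm} and \ref{lem:Gm} thus compose to the identity of $\mathcal{D}_n$.
For the other composite, the counit $\Lo\F\N P\to\Lo\y P$ inverts the thin cells.
So it factors uniquely, and hence naturally, through $\Lo\F^\m\N^\m P$.
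The resulting map is left inverse to $\Lo\F^\m\eta$, which is invertible by Lemmas \ref{lem:marked} and \ref{lem:Fm}.
We conclude as in Theorem \ref{thm:comparison}.
The last claim follows from Theorem \ref{thm:diagrammatic} and \cite{CH25}.
\end{proof}

\end{document}
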